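\documentclass[a4paper,10pt]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Vr}{V_{\mathrm{reg}}}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\title[Solution spaces without basis]{The space of global solutions of a partial differential equation with constant coefficients need not have a basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all homogeneous polynomials $P$ in three variables for which the Fr\'echet space $\{f\in C^\infty(\R^3);\,P(D)f=0\}$ has a Schauder basis. The condition is geometric and concerns the branches of the curve $P=0$ at its real points. For instance, the kernel of $\partial_1\partial_3-c\,\partial_2^2$ has a basis if and only if $c$ is real. For irreducible indefinite forms, a basis exists if and only if $P(D)$ has a continuous linear right inverse. For every $d\geq3$ we obtain a hypoelliptic operator whose kernel on $\R^d$ has no basis.
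\end{abstract}

\maketitle

\section{Introduction}

Let $P\in\C[X_1,\ldots,X_d]$ be non-constant, with principal part $P_m$, and let $D=-i\partial$. For open $X\subseteq\R^d$ the kernel $\E_P(X)$ of $P(D)$ in $\E(X)=C^\infty(X)$ is a nuclear Fr\'echet space. We write $\E_P:=\E_P(\R^d)$.

Vogt \cite{Vogt} and Bonet and Doma\'nski \cite{Bonet} showed that the solvability of $P(D)u=f$ with parameters is decided by the linear topological structure of the kernel. Kalmes \cite{Kalmes} found surjective hypoelliptic operators on non-convex sets in $\R^d$, $d\geq3$, whose kernels lack the invariant $(\Omega)$. On convex sets $(\Omega)$ always holds, by a theorem of Debrouwere and Kalmes \cite{DK}. So $\E_P$ is always a quotient of the space $s$ of rapidly decreasing sequences.

This leaves the basic question whether $\E_P$ is itself a sequence space, that is, whether it has a Schauder basis. It does for hyperbolic $P$, by the solution of the Cauchy problem, and for elliptic $P$, by work of Wiechert \cite{Wiechert}. Bases in solution spaces were also studied by Langenbruch \cite{Langenbruch}. Nuclear Fr\'echet spaces without basis have been known since Mityagin and Zobin \cite{MZ}; Vogt \cite{Vogt3} constructed one consisting of smooth functions. Doma\'nski and Vogt \cite{DV} proved that the non-metrizable space of real analytic functions has no basis. We know of no earlier example of the form $\E_P(X)$ with $X$ convex.

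We show that the answer is negative already for second order operators on $\R^3$, and we settle the question for all homogeneous operators in three variables. Let $Q$ be a form, i.e.\ a homogeneous polynomial, in three variables. A {\it branch at a real point} is an irreducible component of the germ of the complex projective curve $Q=0$ at a real point. We call the branch {\it hyperbolic} if it is smooth and invariant under complex conjugation, and {\it elliptic} if its tangent line is not real.

\begin{theo}\label{main}
For a non-constant form $P$ in three variables the following are equivalent.
\begin{itemize}
\item[i)] $\E_P$ has a Schauder basis.
\item[ii)] $\E_P$ is isomorphic to a complemented subspace of a nuclear Fr\'echet space with a basis.
\item[iii)] For each irreducible factor of $P$, the branches at real points are either all hyperbolic or all elliptic.
\item[iv)] Either $\E_P\cong\E(\R)$, or $P$ is elliptic and $\E_P$ is isomorphic to the space $H(\C^2)$ of entire functions.
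\end{itemize}
For an arbitrary non-constant polynomial $P$ in three variables, ii) implies that $P_m$ satisfies iii).
\end{theo}

One of the obstructions works in all dimensions. We write $V(Q)$ for the complex zero set of $Q$.

\begin{theo}\label{dimension}
Let $P\in\C[X_1,\ldots,X_d]$ satisfy ii), and let $Q$ be an irreducible factor of $P_m$ with $\dim_\R(V(Q)\cap\R^d)=d-1$. Then at every real point of $V(Q)$, each irreducible component of the germ of $V(Q)$ meets $\R^d$ in a germ of dimension $d-1$.
\end{theo}

Hyperbolic branches, and the dimension condition in Theorem \ref{dimension}, are familiar from two other problems. H\"ormander \cite{Hoermander analytic} characterized surjectivity on real analytic functions, and Meise, Taylor and Vogt \cite{MTV1,MTV2} characterized the existence of a continuous linear right inverse. As in their work, we pass to plurisubharmonic functions on $V(P_m)$. The new step is to extract such functions from an arbitrary basis. This rests on a distributivity property of sequence spaces, in the spirit of Zahariuta's compound invariants \cite{Zahariuta}.

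For inhomogeneous $P$, and for $d\geq4$, we obtain necessary conditions only. Section 3 contains the obstructions, Section 4 the isomorphisms, and Section 5 the examples.

\section{Notation and auxiliary results}

We put $V:=V(P_m)$, and $\Vr$ denotes the manifold of its regular points. Plurisubharmonic (psh) functions may be identically $-\infty$ on a component. Let $e_\zeta(x):=e^{i\langle x,\zeta\rangle}$ and
\[\|f\|_n:=\sup_{|x|\leq n,\,|\alpha|\leq n}|\partial^\alpha f(x)|,\qquad\|y\|_n^*:=\sup\{|y(f)|;\,f\in\E_P,\ \|f\|_n\leq1\}\]
for $y\in\E_P'$. On $V(P)$ the function $\hat y(\zeta):=y(e_\zeta)$ is the restriction of an entire function, and
\begin{equation}\label{easy}
|\hat y(\zeta)|\leq\|y\|_n^*(1+|\zeta|)^ne^{n|\im\zeta|}.
\end{equation}

We use the fundamental principle of Ehrenpreis and Palamodov \cite{Ehrenpreis,Palamodov} in the following form. There are finitely many subvarieties $V_j\subseteq V(P)$ and polynomials $a_j(x,\zeta)$ such that $a_j(\cdot,\zeta)e_\zeta\in\E_P$ for $\zeta\in V_j$, and such that every $f\in\E_P$ can be written as
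\begin{equation}\label{FP}
f(x)=\sum_j\int_{V_j}a_j(x,\zeta)e_\zeta(x)\,d\nu_j(\zeta).
\end{equation}
Here the measures $\nu_j$ integrate $(1+|\zeta|)^ne^{n|\im\zeta|}$ for every $n$. By \eqref{FP}, Cauchy's estimates and the Banach--Steinhaus theorem, for each $n$ there are $n'$ and $C$ such that
\begin{equation}\label{converse}
\|\mu\|^*_{n'}\leq C\sup_{\dist(\zeta,V(P))\leq1}|\mu(e_\zeta)|\,e^{-n|\im\zeta|}\qquad(\mu\in\E'(\R^d)).
\end{equation}

\begin{lem}\label{distributive}
Let $P$ satisfy ii). Then there is $\sigma_0:\N\to\N$ such that for all $k,l,n$ there is $C$ with the following property. If $y=y_1+y_2$ in $\E_P'$ and $\|y\|_k^*\leq a$, $\|y_1\|_l^*\leq b$, $\|y_2\|_n^*\leq c$, then some $y'\in\E_P'$ satisfies
\[\|y'\|^*_{\sigma_0(k)}\leq Ca,\qquad\|y'\|^*_{\sigma_0(l)}\leq Cb,\qquad\|y-y'\|^*_{\sigma_0(n)}\leq Cc.\]
\end{lem}

{\sc Proof.} Bases of nuclear Fr\'echet spaces are absolute by the Dynin--Mityagin theorem \cite[Theorem 28.12]{MV}. Applying the projection to such a basis, we find $f_j\in\E_P$, $f_j'\in\E_P'$ and $\sigma_0$ with
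\[f=\sum_jf_j'(f)f_j,\qquad\sum_j|f_j'(f)|\,\|f_j\|_n\leq C_n\|f\|_{\sigma_0(n)}\qquad(f\in\E_P,\ n\in\N).\]
Let $J:=\{j;\,c\|f_j\|_n\leq b\|f_j\|_l\}$. We have $|y(f_j)|\leq a\|f_j\|_k$ for all $j$. Moreover, $|y(f_j)|\leq2b\|f_j\|_l$ for $j\in J$, and $|y(f_j)|\leq2c\|f_j\|_n$ for $j\notin J$. Hence $y':=\sum_{j\in J}y(f_j)f_j'$ has the required properties.\hfill$\square$\\

For a sequence $f=(f_t)_{t\in\N}$ of entire functions on $\C^d$ we set
\[\Phi_f(z):=\limsup_{t\to\infty,\,z'\to z}\frac{\log|f_t(z')|}t,\qquad\Psi_f(z):=\liminf_{t\to\infty,\,z'\to z}\frac{\log|f_t(z')|}t.\]
The function $\Phi_f$ is upper semicontinuous. We call $f$ {\it admissible of order $n$} if, for some $C,c>0$ and all large $t$,
\[|f_t(z)|\leq e^{t(n|\im z|+C)}(1+|z|)^{-ct}\qquad(z\in\C^d).\]
We write $f\in\B(n,a)$ if, in addition, $\Phi_f\leq a+n|\im z|$ on $V$.

\begin{prop}\label{limit}
Let $P$ satisfy ii). Then there is $\sigma:\N\to\N$ with the following property. Suppose that $f=f'+f''$ with $f\in\B(k,a)$, $f'\in\B(l,b)$, $f''\in\B(n,c)$, and that $z_0\in\Vr$ satisfies
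\[\Psi_f(z_0)>c+\sigma(n)|\im z_0|.\]
Then there is a psh function $u$ on $\Vr$ with
\[u\leq a+\sigma(k)|\im z|,\qquad u\leq b+\sigma(l)|\im z|,\qquad u(z_0)\geq\Psi_f(z_0).\]
\end{prop}

{\sc Proof.} By the Paley--Wiener theorem, $f_t(\zeta/t)=y_t(e_\zeta)$ for some $y_t\in\E'(\R^d)$. Since $t^{-m}P(tz)\to P_m(z)$, every accumulation point of the sets $\{z;\,\dist(tz,V(P))\leq1\}$ lies in $V$. Large $z$ are negligible by admissibility. Thus \eqref{converse} gives $\|y_t\|^*_{k'}\leq e^{at+o(t)}$, and the same argument applies to $f'$ and $f''$.

Put $\sigma(n):=\sigma_0(n')$. Lemma \ref{distributive} provides functionals $y_t'$, and we define
\[u(z):=\limsup\ t^{-1}\log|\hat y_t'(tz')|\qquad(t\to\infty,\ z'\to z,\ P(tz')=0).\]
The two upper bounds follow from \eqref{easy}. By Hurwitz's theorem there are $z_t\to z_0$ with $P(tz_t)=0$. Again by \eqref{easy},
\[|f_t(z_t)-\hat y_t'(tz_t)|\leq e^{t(c+\sigma(n)|\im z_0|)+o(t)}.\]
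Therefore $u(z_0)\geq\Psi_f(z_0)$.

Near a regular point, $V$ is a graph over a polydisc in $\C^{d-1}$. For large $t$ the set $\{P(tz)=0\}$ is there a branched covering of this polydisc, converging to the graph. The maximum $u_t$ of $t^{-1}\log|\hat y_t'(tz)|$ over its sheets is psh on the polydisc, and the $u_t$ are locally uniformly bounded above. Finally, $u$ is the decreasing limit, as $T\to\infty$, of the upper regularizations of $\sup_{t\geq T}u_t$. So $u$ is psh.\hfill$\square$\\

We now construct the sequences to which this will be applied. Let
\[S(w):=\prod_{l=1}^d\frac{\sin w_l}{w_l}.\]
For $\lambda\in\C\setminus\{0\}$ the number $e^{-|\im\lambda|}|\sin\lambda/\lambda|$ is smaller than $1$ and at most $1/|\lambda|$. Near $0$ it is at most $e^{-|\lambda|^2/7}$. Hence there is $\vartheta\in(0,1)$ with
\[|S(w)|\leq e^{d|\im w|}(1+|w|^2)^{-\vartheta}\qquad(w\in\C^d).\]
Also $|S(w)|\geq e^{-|w|}$ for $|w|\leq1/2$. We fix $c_0:=\frac\vartheta4\log\frac{65}{64}$.

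Let $\xi\in\R^d$ and $\kappa>0$, and let $h$ be holomorphic with $|h|\leq1$ on the complex ball $B(\xi,1)$. Throughout, $w$ stands for $z-\xi$. Put $h_t:=h^{\lfloor\kappa t\rfloor}$, and let $p_{t,M}$ be the sum of the terms of degree $<Mt$ in the Taylor series of $h_t$ at $\xi$. By Cauchy's estimates,
\begin{equation}\label{taylor}
|p_{t,M}(z)|\leq(Mt+1)\max\{1,|w|\}^{Mt},\qquad|h_t(z)-p_{t,M}(z)|\leq2^{1-Mt}\ \text{ if }|w|\leq\tfrac12.
\end{equation}
We define
\[g_t(z):=S(w)^t\,p_{t,\vartheta}(z).\]
Then \eqref{taylor} gives
\begin{align}
|g_t(z)|&\leq(t+1)e^{dt|\im z|}(1+|w|^2)^{-\vartheta t/2}&&(z\in\C^d),\label{g1}\\
|g_t(z)-S(w)^th_t(z)|&\leq2e^{t(d|\im z|-2c_0)}&&(|w|\leq\tfrac12).\label{g2}
\end{align}
In particular $g\in\B(d,0)$. For $|w|\geq1/8$ the last factor in \eqref{g1} is at most $e^{-2c_0t}$. From \eqref{g2} we also get
\begin{equation}\label{g3}
\Psi_g(z_0)\geq-2\delta\quad\text{if}\quad|z_0-\xi|\leq\delta,\quad\kappa\log|h(z_0)|\geq-\delta,\quad(d+2)\delta<2c_0.
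\end{equation}

\section{The obstructions}

In this section $P$ satisfies ii), and $\sigma$ is as in Proposition \ref{limit}. In the next result it is essential that $\varepsilon$ does not depend on $\xi$ or $h$.

\begin{prop}\label{separation}
For every $K\geq1$ there is $\varepsilon>0$ with the following property. Let $\xi\in\R^d$, and let $h$ be a bounded holomorphic function on $B(\xi,1)$ which vanishes at the real points of $V$ in this ball. Let $z_0\in\Vr$ satisfy $|z_0-\xi|\leq\varepsilon$ and $h(z_0)\neq0$. Then there is a psh function $u$ on $\Vr$ with
\[u\leq\sigma(d)|\im z|,\qquad u\leq-K\ \text{ on }\Vr\cap\R^d,\qquad u(z_0)\geq-1.\]
\end{prop}

{\sc Proof.} Let $M:=2K$. Choose an even $L\in\N$ so large that
\[\max\{1,r\}^M(1+r^2/9)^{-\vartheta L}\leq e^{-2K}\qquad(r\geq3/8).\]
Put $q:=d(L+1)$, and choose $\varepsilon>0$ with $(\sigma(q)+d+2)\varepsilon<2c_0$. These numbers depend only on $K$.

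We may assume $|h|\leq1$. Choose $\kappa>0$ with $\kappa\log|h(z_0)|\geq-\varepsilon$, and form $g$ as above. Set
\[\chi_t(z):=\frac1{I_t}\int_{x\in\R^d,\,|x|\leq1/4}S(w-x)^{Lt}dx,\qquad I_t:=\int_{\R^d}S(x)^{Lt}dx.\]
Then $I_t\geq e^{-o(t)}$. By analytic continuation, $1-\chi_t$ is given by the same formula with the integral taken over $|x|>1/4$. Write $\lesssim$ for inequalities which hold up to a factor $e^{o(t)}$ independent of $z$. The bound for $S$ gives
\begin{align*}
|\chi_t(z)|&\lesssim e^{dLt|\im z|}&&(z\in\C^d),\\
|\chi_t(z)|&\lesssim e^{dLt|\im z|}(1+|w|^2/9)^{-\vartheta Lt}&&(|w|\geq3/8),\\
|1-\chi_t(z)|&\lesssim e^{dLt|\im z|-2c_0t}&&(|w|\leq1/8).
\end{align*}

Let $f_t':=S(w)^tp_{t,M}\chi_t$. By \eqref{taylor} and the choice of $L$,
\[|f_t'(z)|\lesssim e^{qt|\im z|}(1+|w|^2)^{-\vartheta t}\cdot\begin{cases}e^{-2Kt}&(|w|\geq3/8),\\ |h_t(z)|+2^{-Mt}&(|w|\leq1/2).\end{cases}\]
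So $f'$ is admissible of order $q$, and $\Phi_{f'}<-K$ at every real point of $V$. By upper semicontinuity the last inequality persists near these points. Outside a large ball we have $\Phi_{f'}\leq-K+q|\im z|$. On the remaining compact part of $V$, $|\im z|$ has a positive lower bound. Hence $f'\in\B(N,-K)$ for some $N$.

Next we claim that $f'':=g-f'$ satisfies $|f_t''|\lesssim e^{t(q|\im z|-2c_0)}$. For $|w|\geq1/8$ this holds for $g_t$ and $f_t'$ separately. For $|w|\leq1/8$ it follows from \eqref{taylor} and
\[f_t''=S(w)^t(p_{t,\vartheta}-p_{t,M})+S(w)^tp_{t,M}(1-\chi_t).\]
Thus $f''\in\B(q,-2c_0)$. By \eqref{g3},
\[\Psi_g(z_0)\geq-2\varepsilon>-2c_0+\sigma(q)|\im z_0|.\]
Proposition \ref{limit}, applied to $g=f'+f''$, yields $u$.\hfill$\square$\\

{\sc Proof of Theorem \ref{dimension}.} Suppose that a component $W$ of the germ of $V(Q)$ at a real point $\xi$ has a real part of dimension $<d-1$. Then $\xi\neq0$, since $V(Q)$ is an irreducible cone.

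Let $\phi$ be a reduced defining function of $W$. If $W\neq\overline W$, put $h_1(z):=\overline{\phi(\bar z)}$. If $W=\overline W$, we may take $\phi$ real on $\R^d$. By the implicit function theorem the real points of $W$ near $\xi$ are then singular, and we let $h_1$ be a first order derivative of $\phi$ which does not vanish identically on $W$. Let $h$ be the product of $h_1$ and the defining functions of all other components of the germ of $V$ at $\xi$. Then $h$ vanishes at the real points of $V$ near $\xi$, but not identically on $W$. As $V$ is a cone, we may dilate $\xi$ and $h$ and assume that this holds on $B(\xi,2)$.

Fix $R>|\xi|+1$. The set $V(Q)\cap B(0,R)$ is irreducible. It contains a compact piece $I$ of a real $(d-1)$-dimensional submanifold of $\Vr$, and $I$ is not pluripolar in $V(Q)$. Pass to a resolution of singularities of $V(Q)\cap B(0,R)$. This is a connected manifold, and psh functions on $\Vr$ which are bounded above extend to it. The regularized relative extremal function of $I$ is negative and upper semicontinuous there. So it is at most $-\theta$ over $\overline B(\xi,1)$, for some $\theta\in(0,1)$.

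For every $K$, Proposition \ref{separation} applies at some $z_0\in W\cap\Vr$. The two constants theorem then gives
\[-1\leq u(z_0)\leq(1-\theta)\sigma(d)R-\theta K,\]
which is false for large $K$.\hfill$\square$\\

\begin{prop}\label{tangent}
Let $d=3$. Then every branch of $P_m$ at a real point which has a real tangent is hyperbolic.
\end{prop}

{\sc Proof.} After a real linear change of coordinates the branch has an injective parametrization
\[\gamma(s)=(s^\mu,\varphi(s),1),\qquad\varphi(s)=O(s^{\mu+1}),\qquad\mu\geq1.\]
For small $s\neq0$ we have $\gamma(s)\in\Vr$. Real points can occur only on the rays $s=\rho\omega$, where $\rho>0$ and $\omega^{2\mu}=1$. On each such ray, $\im\varphi$ either vanishes identically or has no zeros for small $\rho$. In the first case we call the ray real.

Suppose that all rays are real. Then $\varphi$ has real coefficients and is a power series in $s^\mu$. Injectivity forces $\mu=1$, so the branch is hyperbolic. We exclude the two other possibilities. Let $P_0$ be the product of the distinct irreducible factors of $P_m$.

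{\it Case 1: the ray through $\omega_1$ is real, and the ray through $\omega_0$ is not.} For small $\rho>0$ put
\[\tau:=4\rho^{-\mu},\qquad\xi:=(4\omega_0^\mu,0,\tau),\qquad z(s):=\tau\gamma(\rho s).\]
Then $z(s)=(4s^\mu,O(\rho),\tau)$ uniformly for $|s|\leq2$. So $z_0:=z(\omega_0)$ satisfies $|z_0-\xi|=O(\rho)$.

On $B(\xi,2)$ let $\psi(z)$ be the holomorphic $\mu$-th root of $z_1/z_3$ with $\psi(\xi)=\rho\omega_0$. For real $z$ the value $\psi(z)$ lies on the ray through $\omega_0$. Hence the smooth hypersurface $z_2=z_3\varphi(\psi(z))$, which is contained in $V$, has no real points in this ball. Consequently
\[h(z):=\frac{P_0(z)}{z_2-z_3\varphi(\psi(z))}\]
is holomorphic on $B(\xi,2)$ and vanishes at the real points of $V$. Also $h(z_0)\neq0$, since $z_0\in\Vr$.

Given $K$, Proposition \ref{separation} applies as soon as $\rho$ is small. The function $u(z(s))$ is subharmonic and at most $2^{\mu+3}\sigma(3)$ for $0<|s|<2$. It is at most $-K$ on the segment $[\omega_1/2,\omega_1]$. Therefore
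\[-1\leq u(z_0)\leq(1-\theta)2^{\mu+3}\sigma(3)-\theta K,\]
where $\theta>0$ depends only on $\omega_0$ and $\omega_1$. This is false for large $K$.

{\it Case 2: no ray is real.} Let $W$ be the cone over the branch, and let $\xi:=(0,0,\tau)$ with $\tau$ large and fixed. The real points of $W$ in $B(\xi,2)$ then satisfy $z_1=0$. Let $h$ be $P_0$ divided by a reduced defining function of $W$, normalized so that $|h|\leq1$ on $B(\xi,1)$. In this ball $V\subseteq W\cup\{h=0\}$, and $h$ has no zeros on $W\cap\Vr$. With a fixed determination of the root, put
\[z(\lambda):=\tau\gamma\big((\lambda/\tau)^{1/\mu}\big)\qquad(\im\lambda\leq0,\ |\lambda|\text{ small}).\]
Then $z(\lambda)=(\lambda,z_2(\lambda),\tau)$ with $|z_2(\lambda)|\leq C_0|\lambda|^\alpha$, where $\alpha:=1+1/\mu$.

Since $\cos(\pi\alpha/2)<0$, there are $C_1,C_2>0$ such that the harmonic function
\[b(\lambda):=-C_1\im\lambda-C_2\re\big((i\lambda)^\alpha\big)\]
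is at least $|\lambda|^\alpha$ on the boundary of the lower unit half disc. (Choose $C_2$ large first, and then $C_1$.) Note that $b(-i\delta)\leq C_1\delta$ for $\delta>0$.

We now make three choices, in this order.
\begin{itemize}
\item An integer $L>4+C_1(1+2\sigma(3))$.
\item A small $\rho\in(0,c_0/2)$ with $\sigma(L+3)C_0\rho^{1/\mu}\leq1$.
\item A number $\nu\in(0,c_0/2)$ so small that, for all $z$,
\[\nu+\nu\log(1+L|z_1|/\nu)\leq\rho+\tfrac\vartheta4\log(1+|w|^2).\]
\end{itemize}
Let $T_t(z_1)$ be the sum of the terms of degree $<\nu t$ in the Taylor series of $e^{iLtz_1}$. Then $|T_t|\leq e^{\nu t}(1+L|z_1|/\nu)^{\nu t}$, and so
\begin{equation}\label{T}
|T_t|\leq e^{\rho t}(1+|w|^2)^{\vartheta t/4},\qquad|e^{iLtz_1}-T_t|\leq2e^{-\nu t}\ \text{ if }|z_1|\leq\frac{\nu}{10L}.
\end{equation}
The second estimate follows from $j!\geq(j/e)^j$.

Form $g$ with this $h$ and with some $\kappa>0$, to be chosen later. Set
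\[f_t:=e^{iLtz_1}g_t,\qquad f_t':=T_tg_t,\qquad f'':=f-f'.\]
By \eqref{g1} and \eqref{T}, $f\in\B(L+3,0)$ and $f'\in\B(3,\rho)$. By \eqref{g1}, \eqref{g2} and \eqref{T}, the function $\Phi_{f''}-(L+3)|\im z|$ is at most $\rho$ everywhere. It is at most $-\nu$ at every point where
\[|w|>\frac18,\qquad\text{or}\qquad h(z)=0,\qquad\text{or}\qquad|z_1|<\frac{\nu}{10L}.\]
All other points of $V$ lie in the compact set $W\cap\{|w|\leq1/8,\ |z_1|\geq\nu/(10L)\}$, which has no real points. Hence $f''\in\B(N,-\nu)$ for some $N$ which does not depend on $\kappa$.

Now let $\delta>0$ be small and $z_0:=z(-i\delta)$, so that $|z_0-\xi|\leq2\delta$. Choose $\kappa$ with $\kappa\log|h(z_0)|\geq-2\delta$. Then \eqref{g3} gives
\[\Psi_f(z_0)\geq(L-4)\delta>-\nu+\sigma(N)|\im z_0|,\]
provided $\delta$ is small enough. By Proposition \ref{limit} there is a psh $u$ with
\[u\leq\sigma(L+3)|\im z|,\qquad u\leq\rho+\sigma(3)|\im z|,\qquad u(z_0)\geq(L-4)\delta.\]
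Consider the subharmonic function $v(\lambda):=\rho^{-1}u(z(\rho\lambda))$ on the lower unit half disc. By the first bound and the choice of $\rho$, its upper limits on the diameter are at most $|\lambda|^\alpha$. By the second bound, $v\leq1+2\sigma(3)$ on the half circle. Thus $v\leq(1+2\sigma(3))b$, and
\[(L-4)\delta\leq u(z_0)=\rho\,v(-i\delta/\rho)\leq C_1(1+2\sigma(3))\delta.\]
This contradicts the choice of $L$.\hfill$\square$\\

We can now prove that ii) implies iii) for $P_m$ when $d=3$. By Proposition \ref{tangent}, every branch at a real point is hyperbolic or elliptic. If an irreducible factor has a hyperbolic branch, its real zero set has dimension $2$. The cone over an elliptic branch has only a line of real points near its base point. So Theorem \ref{dimension} prevents the two types from occurring in the same factor.

\section{The isomorphisms}

In this section $P$ is a form in three variables, so $V=V(P)$. We use the following known results.
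\begin{itemize}
\item[(A)] A form in three variables defines a surjective operator on the real analytic functions on $\R^3$ if and only if it is locally hyperbolic at every real zero, that is, if and only if all its branches at real points are hyperbolic \cite[Section 6]{Hoermander analytic}.
\item[(B)] A form defines an operator with a continuous linear right inverse on $\E(\R^d)$ if and only if this operator is surjective on the real analytic functions on $\R^d$ and the form has no elliptic factor \cite[Section 4]{MTV1}, \cite[Section 3]{MTV2}.
\item[(C)] $\E(\R^d)\cong s^\N$ for every $d$ (Valdivia, Vogt; see \cite{Vogt2}).
\end{itemize}

These will take care of the hyperbolic factors. The work lies in the elliptic branches. For a unit vector $N\in\R^3$ choose orthonormal coordinates $x=(x',x_3)$ with $x_3=\langle x,N\rangle$. Let $F_N:=\E(\R;H(\C^2))$ be the Fr\'echet space of smooth functions which are entire in $x'$. It contains $H:=H(\C^3)$. By (C),
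\[F_N\cong(s\,\hat\otimes\,H(\C^2))^\N\cong s^\N.\]

\begin{lem}\label{goursat}
$P(\partial)$ has continuous linear right inverses on $F_N$ and on $H$.
\end{lem}

{\sc Proof.} We solve a Goursat problem by majorants, as in \cite[Section 9.4]{Hoermander}. Write $P=\sum p_\alpha\zeta^\alpha$. Among the multi-indices with $p_\alpha\neq0$ let $\beta$ maximize first $\alpha_3$ and then $\alpha_1$. We may assume $p_\beta=1$. For $r:=(M,1,M^{m+1})$ with $M$ large,
\[\sum_{\alpha\neq\beta}|p_\alpha|r^{\alpha-\beta}\leq\tfrac12.\]
Let $I_l$ denote integration with respect to $x_l$ from $0$. Then $P(\partial)I^\beta=1+T$, where $T:=\sum_{\alpha\neq\beta}p_\alpha\partial^\alpha I^\beta$.

Expand $f=\sum_{\gamma\in\N_0^2}f_\gamma(x_3)x'^\gamma/\gamma!$. The topology of $F_N$ is given by the seminorms
\[|f|_{n,\varepsilon}:=\sup\Big\{\frac{|f_\gamma^{(l)}(x_3)|}{|\gamma|!\,\varepsilon^{|\gamma|}r'^\gamma};\ \gamma\in\N_0^2,\ l\leq n,\ |x_3|\leq n\Big\}.\]
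The coefficient $(T^kf)_\gamma$ is a sum, over $k$-tuples $(\alpha^1,\ldots,\alpha^k)$, of terms which are either zero or equal to
\[p_{\alpha^1}\cdots p_{\alpha^k}\,I_3^Lf_{\gamma+\eta'},\qquad\text{where }(\eta',-L)=\sum_i(\alpha^i-\beta).\]
Here $0\leq L\leq mk$, and $|\gamma+\eta'|=|\gamma|+L$ by homogeneity. On $C^n[-n,n]$ the operator $I_3^L$ has norm at most $(1+L)^nn^L/L!$. Moreover, $(|\gamma|+L)!\leq2^{|\gamma|+L}|\gamma|!\,L!$. If $2n\varepsilon r_3\leq1$, it follows that
\[|T^kf|_{n,2\varepsilon}\leq(1+mk)^n2^{-k}|f|_{n,\varepsilon}.\]
So $I^\beta\sum_k(-T)^k$ is a right inverse on $F_N$. The same estimates with complex $x_3$ apply to $H$.\hfill$\square$\\

\begin{lem}\label{recover}
Let $N_1,\ldots,N_p$, $p\geq2$, be pairwise non-proportional unit vectors. There are continuous linear maps $\Lambda_i:\prod_lF_{N_l}\to H$ such that $\Lambda_i(f_1,\ldots,f_p)=f_i$ whenever $\sum_lf_l=0$.
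\end{lem}

{\sc Proof.} Below, $C$ denotes constants which depend only on the $N_l$. We use the classical Appell--Rodrigues expansion on the unit ball $\mathbb B\subset\R^3$ (cf.\ \cite{DX}). Let $w_k$ be the multiple of $(1-|x|^2)^k$ with integral $1$ over $\mathbb B$. For $|\alpha|=k$ and a form $a$ of degree $k$ put
\[c_\alpha[a](f):=\frac1{\alpha!}\int_{\mathbb B}(a(\partial)f)\,w_k\,dx,\qquad c_\alpha:=c_\alpha[\zeta^\alpha].\]
Let $v_\alpha$ be $x^\alpha$ minus its orthogonal projection in $L^2(\mathbb B)$ onto the polynomials of degree $<k$. Integration by parts shows that $c_\alpha$ is given by a polynomial of degree $k$ which is orthogonal to all polynomials of lower degree. Hence $c_\alpha(v_\beta)=\delta_{\alpha\beta}$, and for smooth $f$,
\begin{equation}\label{appell}
f=\sum_k\sum_{|\alpha|=k}c_\alpha(f)v_\alpha\quad\text{in }L^2(\mathbb B).
\end{equation}
The $v_\alpha$ are bounded in $L^2(\mathbb B)$. So the Bernstein--Walsh inequality gives $|v_\alpha(z)|\leq C^{k+1}(1+|z|)^k$ on $\C^3$.

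Let $j:=\lfloor k/p\rfloor$. Suppose that $a$ vanishes of order at least $j$ on $\C N_l$, and that $|a|\leq C^{k+1}$ on the complex unit ball. In coordinates adapted to $N_l$, each monomial of $a(\partial)$ contains at least $j$ derivatives with respect to $x'$. Keep $j$ of these on $f$, and move the remaining $k-j$ derivatives to $w_k$. By Cauchy's estimates and $j!(k-j)!\leq k!\leq3^k\alpha!$, we obtain for every $R\geq1$
\begin{equation}\label{coefficient}
|c_\alpha[a](f)|\leq C^{k+1}R^{-j}\sup\{|f(x)|;\ x'\in\C^2,\ |x'|\leq2R+1,\ |x_3|\leq1\}
\end{equation}
for $f\in F_{N_l}$, with $C$ independent of $R$.

Now fix $i$, and use coordinates with $N_i=(0,0,1)$. For $l\neq i$ choose a linear form which vanishes at $N_l$ and in which $\zeta_3$ has coefficient $1$. Let $q$ be the product of these $p-1$ forms. Division with respect to $\zeta_3$ gives
\[\zeta^\alpha=b_\alpha q^j+a_\alpha,\qquad\deg_{\zeta_3}a_\alpha<(p-1)j.\]
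The form $b_\alpha q^j$ vanishes of order at least $j$ on each $\C N_l$, $l\neq i$. The form $a_\alpha$ vanishes of order at least $k-(p-1)j\geq j$ on $\C N_i$. Both are bounded by $C^{k+1}$ on the unit ball, because for a fixed large $R_0$
\[b_\alpha(\zeta)=\frac1{2\pi\sqrt{-1}}\oint_{|\lambda|=R_0}\frac{\zeta'^{\alpha'}\lambda^{\alpha_3}\,d\lambda}{q(\zeta',\lambda)^j(\lambda-\zeta_3)}.\]
By \eqref{coefficient}, the series
\[\Lambda_i(f_1,\ldots,f_p):=\sum_\alpha\Big(c_\alpha[a_\alpha](f_i)-\sum_{l\neq i}c_\alpha[b_\alpha q^j](f_l)\Big)v_\alpha\]
therefore converges in $H$ and defines a continuous map.

If $\sum_lf_l=0$, the coefficient of $v_\alpha$ equals $c_\alpha(f_i)$. So $\Lambda_i(f_1,\ldots,f_p)=f_i$ on $\mathbb B$ by \eqref{appell}. Applied to translates, this shows that $f_i$ is real analytic. Hence the equality holds on all of $\R^3$.\hfill$\square$\\

\begin{prop}\label{elliptic}
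Suppose that all branches of $P$ at real points are elliptic. Then $\E_P$ is isomorphic to a complemented subspace of $s^\N$. If $P$ is elliptic, then $\E_P\cong H(\C^2)$.
\end{prop}

{\sc Proof.} If $P$ is elliptic, then $|\zeta|\leq C|\im\zeta|$ on $V$, and by \eqref{FP} all solutions are entire. Cauchy data on a plane give $\E_P\cong H(\C^2)^m\cong H(\C^2)$. This space is complemented in $F_N\cong s^\N$.

Otherwise the real zeros of $P$ form finitely many lines $\R N_1,\ldots,\R N_p$. We claim that
\begin{equation}\label{lojasiewicz}
\min_i\dist(\zeta,\C N_i)\leq C|\im\zeta|\qquad(\zeta\in V).
\end{equation}
Away from the real points of the projective curve this follows from compactness. Near $N_i=(0,0,1)$, on the cone over a given branch, the complex line $\C\zeta'$ is close to the tangent of the branch. That tangent contains no non-zero real vector, so $|\zeta'|\leq C|\im\zeta'|$. This proves \eqref{lojasiewicz}.

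Let $E_i:=\E_P\cap F_{N_i}$, with the topology of $F_{N_i}$. By Lemma \ref{goursat}, $E_i$ is complemented in $F_{N_i}\cong s^\N$, and there is a continuous projection $\pi$ of $H$ onto $\E_P\cap H$.

Split $V$ into Borel sets according to which $i$ gives the minimum in \eqref{lojasiewicz}. In \eqref{FP}, the integral over the $i$-th set belongs to $E_i$. Thus the sum map $\prod_iE_i\to\E_P$ is onto. For $p=1$ it is an isomorphism. For $p\geq2$, Lemma \ref{recover} shows that
\[(f_1,\ldots,f_p)\mapsto\Big(\pi\Lambda_i(f_1,\ldots,f_p)-\frac1p\sum_l\pi\Lambda_l(f_1,\ldots,f_p)\Big)_{1\leq i\leq p}\]
is a continuous projection onto its kernel. By the open mapping theorem, $\E_P$ is isomorphic to a complemented subspace of $\prod_iE_i$.\hfill$\square$\\

{\sc Proof of Theorem \ref{main}.} The implications iv)$\Rightarrow$i)$\Rightarrow$ii) are clear. The implication ii)$\Rightarrow$iii) and the last assertion were proved in Section 3.

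Assume iii). The elliptic case is covered by Proposition \ref{elliptic}, so let $P$ be non-elliptic. Write $P=Q_1Q_2$, where $Q_1$ collects, with multiplicities, the irreducible factors which have a hyperbolic branch. By (A) and (B), $Q_1(D)$ has a continuous linear right inverse $R$ on $\E(\R^3)$. Hence
\[f\mapsto\big(f-RQ_1(D)f,\ Q_1(D)f\big)\]
is an isomorphism of $\E_P$ onto $\E_{Q_1}\times\E_{Q_2}$. (A constant factor contributes the zero space.) The first space is complemented in $\E(\R^3)\cong s^\N$. The second is complemented in $s^\N$ by Proposition \ref{elliptic}. So $G:=\E(\R)\cong s^\N$ satisfies $G\cong\E_P\times G_1$ for some $G_1$.

Conversely, let $N$ be a real unit vector with $P(N)=0$. Then $\phi\mapsto\phi(\langle\cdot,N\rangle)$ embeds $G$ into $\E_P$, and restriction to $\R N$ is a left inverse. So $\E_P\cong G\times G_2$ for some $G_2$.

We finish with Pe{\l}czy\'nski's decomposition method. From $G\cong G^\N\cong\E_P^\N\times G_1^\N$ we get $G\cong\E_P\times G$. From $G\cong G\times G$ we get $\E_P\cong G\times\E_P$. Thus $\E_P\cong G$.\hfill$\square$

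\section{The examples}

{\it Second order operators.} Let $P(\xi)=\xi_1\xi_3-c\,\xi_2^2$ with $c\in\C$. For real $c$ the curve is a smooth real conic or a pair of real lines, so $\E_P\cong\E(\R)$. For non-real $c$ the branch $s\mapsto(cs^2,s,1)$ has a real tangent but is not hyperbolic. Hence
\[\{f\in C^\infty(\R^3);\ \partial_1\partial_3f=c\,\partial_2^2f\}\quad\text{has a basis if and only if }c\in\R.\]
For non-real $c$, no choice of lower order terms produces a basis.

\medskip
{\it Indefinite forms.} Let $P$ be an irreducible real form in three variables which changes sign. Its projective curve has infinitely many real points, so it has a hyperbolic branch. By Theorem \ref{main}, (A) and (B), the following are equivalent.
\begin{itemize}
\item $\E_P$ has a basis.
\item $P(D)$ has a continuous linear right inverse on $C^\infty(\R^3)$.
\item $P(D)$ is surjective on the real analytic functions on $\R^3$.
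\end{itemize}
For an irreducible real cubic they hold exactly when the curve is smooth or has a node with real tangents. In particular, the kernel of $\partial_2^2\partial_3-\partial_1^3$ has no basis.

\medskip
{\it Hypoelliptic operators.} Let $d\geq3$ and
\[Q(\xi):=\xi_3(\xi_1^2+\xi_2^2)-\xi_1^3,\qquad P(\xi):=Q(\xi)^4+|\xi|^{10}.\]
Then $P$ is hypoelliptic by \cite[Theorem 11.1.12]{Hoermander}; the same construction underlies the example in \cite{Kalmes}. The form $Q$ is irreducible, and its real zero set has dimension $d-1$. At a real zero with $(\xi_1,\xi_2)\neq0$ we have $|\xi_3|\leq|\xi_1|$. So near the third unit vector the real zeros are given by $\xi_1=\xi_2=0$ and have dimension $d-2$.

By Theorem \ref{dimension}, the kernel of $P(D)$ in $C^\infty(\R^d)$, which is also its kernel in $\mathscr D'(\R^d)$, has no basis. It is not even complemented in a nuclear Fr\'echet space with a basis. This happens although the domain is all of $\R^d$, so that the augmented operator is surjective and the kernel has $(\Omega)$.

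\end{document}
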